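\documentclass[envcountsame,orivec]{llncs}
\usepackage{proof}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\sq}[3]{#1;#2\vdash #3}
\newcommand{\sS}[2]{\Sigma;#1\vdash #2}
\newcommand{\rL}{\mathcal L}
\newcommand{\rR}{\mathcal R}
\newcommand{\imp}{\supset}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Pat}{\mathcal P}
\newcommand{\HG}{\mathit{HG}}
\newcommand{\HGi}{\HG^{\infty}}
\newcommand{\HGp}{\HG^{\mathit{pat}}}
\newcommand{\LGN}{\mathit{LG}^{\omega}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\su}{\mathsf s}
\newcommand{\ze}{\mathsf z}
\newcommand{\cas}[1]{\langle #1\rangle}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\defL}{\mathit{def}\rL}
\newcommand{\defR}{\mathit{def}\rR}
\newcommand{\convL}{\mathit{conv}\rL}
\newcommand{\convR}{\mathit{conv}\rR}
\newcommand{\absL}{\mathit{abs}\rL}
\newcommand{\patL}{\mathit{pat}\rL}
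\newcommand{\ax}{\mathit{ax}}
\newcommand{\raa}{\mathit{raa}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\HAH}{\mathrm{HAH}}
\newcommand{\ID}{\mathrm{ID}_{<\omega}}

\begin{document}

\title{Cut Elimination for Higher-Order Logic\\ with Generic Judgments and Free Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The logics $\LGN$ and $\G$, on which the Abella prover is based, combine the generic quantifier $\nabla$ with recursive definitions and with an equality that is eliminated by unification. They do not allow quantification over predicates. We prove cut elimination for their extension with impredicative quantifiers of all finite orders, in the presence of nominal abstraction, induction and co-induction. This is Takeuti's conjecture for generic judgments. We also show that the equality rule of these logics contains the $\omega$-rule, so that their cut-elimination theorems concern calculi that are not recursively axiomatizable, and fail for finite derivations. We give an effective calculus in which every derivation that uses pattern unification has a finite cut-free counterpart. Both cut-elimination theorems follow from one sheaf model, which applies at every order, to intuitionistic and classical logic, and to arbitrary geometric axioms for equality. The effective calculus has exactly the strength of higher-order arithmetic, while its first-order part has that of finitely iterated inductive definitions. Thus it proves the normalization of System~F, which $\G$ with pattern unification cannot prove.
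\end{abstract}

\section{Introduction}

The subject of this paper is a family of logics for reasoning about deductive systems that are specified in \emph{$\lambda$-tree syntax}. In such a specification, the binders of an object language are represented by abstractions of the simply typed $\lambda$-calculus, using constants such as
$$
app: tm\to tm\to tm \qquad abs:(tm\to tm)\to tm.
$$
The logics have three characteristic features. Judgments of the object system are defined by fixed points. Equality is \emph{free}: an assumed equation is eliminated by unifying its two sides. Finally, the quantifier $\nabla$ opens a binder with a fresh name.

McDowell and Miller~\cite{mm00} combined the first two features with natural number induction, and Miller and Tiu~\cite{mt05} introduced $\nabla$. Tiu's logic $\LGN$~\cite{tiu08} made $\nabla$ work with induction by requiring provability to be invariant under permutations of names. Gacek, Miller and Nadathur~\cite{gmn11} added nominal abstraction and general induction and co-induction (see also~\cite{tm12}). The result is the logic $\G$ of the Abella prover~\cite{abella}. Each of these logics is justified by a cut-elimination theorem, and these theorems have two limitations.

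The first is that one cannot quantify over predicates. Girard's proof of normalization for System~F~\cite{girard72} rests on the clause
$$
red_{\forall\alpha.T}^{\,\xi}~M \;\equiv\; \forall X.~cand~X\imp red_{T}^{\,\xi,X/\alpha}~M,
$$
in which $X$ ranges over predicates on terms, and logical relations for other polymorphic languages have clauses of the same kind. Much work has gone into admitting definitions of logical relations by recursion on types~\cite{tiu12,bn12,gn25,guermond26}, but the resulting logics still have no quantifier for $X$.

The second limitation comes from the left rule for equality, which has a premise for every unifier. In practice the rule is applied to higher-order patterns, where a single most general unifier suffices, and so derivations are finite. Cut elimination does not preserve this property. The difference is substantial: we show that with the unrestricted rule $\LGN$ proves every true sentence of arithmetic, and that some sequents with finite derivations have only infinite cut-free ones.

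We remove both limitations. We define a logic $\HG$ that extends $\G$ with quantifiers over predicates of all finite orders, and prove the following.
\begin{enumerate}
\item Cut is admissible in the calculus $\HGi$, which keeps the infinitary rule of $\G$ (Theorem~\ref{thm:cut}).
\item Cut is admissible in the calculus $\HG(\E)$, for every set $\E$ of geometric axioms about equality (Theorem~\ref{thm:cut}). If $\E$ is the theory $\Pat$ of pattern unification, then derivations are finite and checkable, and they prove exactly what can be proved with cut and pattern unification. This part is new already at first order.
\item $\HG(\Pat)$ is a conservative extension of higher-order Heyting arithmetic, while its first-order part proves the same $\Pi^0_2$ sentences as the theory of finitely iterated inductive definitions (Theorem~\ref{thm:strength}). So predicate quantification cannot be replaced by any choice of inductive and co-inductive definitions.
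\end{enumerate}
The proof of cut elimination is semantic. It shows that cut-free derivations exist, and does not show that a particular reduction procedure terminates.

The main difficulty is the interaction of predicate variables with names. The quantifier rules record the dependence of an eigenvariable on names by \emph{raising}, and so they prove
$$
(\forall Y\,\nabla x.~B\,(Y\,x))\imp \nabla x\,\forall X.~B\,X .
$$
In a model, a predicate that depends on a name must therefore be the value, at that name, of a function defined on all terms. For a piece of syntax this function is given by substitution. For an arbitrary semantic predicate there is no substitution to appeal to, and yet the function has to behave correctly when unification later turns its argument into a name. Lemma~\ref{lm:abs} constructs such a function.

\paragraph{Relation to earlier work}
For higher-order logic without $\nabla$ and free equality, Takeuti's conjecture was proved by Takahashi~\cite{takahashi67} and Prawitz~\cite{prawitz68}, and by Girard~\cite{girard72} through normalization. From the first two we take the idea of interpreting a term by a pair of a term and a value. The bounds that we impose on the value are those of Okada~\cite{okada02} and of Hermant and Lipton~\cite{hl08}. Least and greatest fixed points have been treated in this style for propositional linear logic~\cite{djs22,sgs26}. The use of case analyses as covers appears in normalization by evaluation for sums~\cite{adhs01}, and the conversion of geometric axioms into left rules is due to Negri~\cite{negri03}. Cheney~\cite{cheney16} proves cut elimination for first-order nominal logic with rules of this kind.

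The closest work on finite derivations is that of Baelde and Nadathur~\cite{bn12}, who prove strong normalization for a natural deduction calculus in which the equality rule carries a suspended substitution. Their calculus has neither $\nabla$ nor predicate quantifiers. The most recent extension with $\nabla$ that we know of is Guermond's~\cite{guermond26}. It is first-order, and cut is eliminated from an infinitary ground version of it.

\paragraph{Outline of the paper}
Section~\ref{sec:logic} presents the logic and its calculi. Section~\ref{sec:drv} compares finite and infinite derivations. Sections~\ref{sec:worlds} and~\ref{sec:cand} build a model out of cut-free derivations, and Section~\ref{sec:cut} derives cut elimination from its soundness. Section~\ref{sec:arith} determines the strength of the effective calculus.

\section{A higher-order logic for generic judgments}
\label{sec:logic}

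A \emph{syntactic type} is a simple type in which the type $o$ of formulas does not occur. A \emph{predicate type} has the form $\alpha_1\to\dots\to\alpha_n\to o$, where each $\alpha_i$ is a syntactic or a predicate type. We use no other types. In particular $o\to tm$ is not a type, and every subterm of a term of syntactic type has a syntactic type. Terms are identified up to $\alpha\beta\eta$-conversion, and occurrences always refer to normal forms.

Some syntactic types, ranged over by $\iota$, are \emph{nominal}. Each of them has infinitely many nominal constants, which we call \emph{names}. The set of names in $t$ is $\supp(t)$. A list of names never has repetitions, and has the types required by its context. We write $\lambda\vec a.t$ for the result of abstracting the names $\vec a$ in $t$. Permutations of names are finite and preserve types.

The order of the logic is fixed by a set $Q$ of types that contains all syntactic types and is closed under $\alpha\mapsto(\iota\to\alpha)$. The logic is \emph{first-order} if $Q$ contains nothing else, and \emph{full} if $Q$ contains all types. Besides names, there are constants of syntactic types, predicate constants with arguments of syntactic types, and the logical constants $\top,\bot,\land,\lor,\imp$, $\forall_\alpha$ and $\exists_\alpha$ for $\alpha\in Q$, $\nabla_\iota$, and $\unrhd$. Negation and $\equiv$ are the usual abbreviations.

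The formula $s\unrhd t$ is a \emph{nominal abstraction} of degree $n$. Here $t$ has a syntactic type $\tau$ and $s$ has type $\iota_1\to\dots\to\iota_n\to\tau$. It \emph{holds} if $s$ is $\lambda\vec a.t$ for some list $\vec a$ of $n$ names. A nominal abstraction of degree $0$ is an \emph{equation} and is written $s=t$.

In a sequent $\sS\Gamma C$, the signature $\Sigma$ is a finite set of variables with types in $Q$ that includes the free variables of the sequent, and $\Gamma$ is a finite set of formulas. As in $\LGN$, the scope of a name is a single formula. We therefore take each formula of a sequent separately up to permutation of names, and a rule may be applied to any representatives. In $\Gamma,B$ the set $\Gamma$ may already contain $B$, so contraction is implicit.

A substitution $\theta:\Sigma\to\Sigma'$ maps the variables of $\Sigma$ to terms with free variables in $\Sigma'$. These terms may contain names. The formula $B\cas\theta$ is obtained by renaming the names of $B$ away from those of $\theta$ and then applying $\theta$. It is well defined up to permutation, and does not change if the names of $\theta$ are permuted. We call $\theta$ a \emph{solution} of $s\unrhd t$ if $(s\unrhd t)\cas\theta$ holds.

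\begin{definition}
A \emph{definition} is a finite sequence of blocks. A block consists of clauses $p_j\triangleq H_j\,p_1\dots p_m$, for $1\le j\le m$, where $p_1,\dots,p_m$ are predicate constants that do not occur in earlier blocks. Each $H_j$ is a closed term $\lambda\vec X\lambda\vec x.F$ that contains no names and none of $p_1,\dots,p_m$. The variables $\vec X$ must be \emph{positive} in $F$: they do not occur in arguments of atomic formulas, and each occurrence is to the left of an even number of implications. A block is either \emph{plain}, or has a single clause and is marked \emph{inductive} or \emph{co-inductive}. A definition is \emph{stratified} if the variables $\vec X$ never occur to the left of an implication.
\end{definition}
Predicate constants that are not the head of a clause are \emph{undefined}. Figure~\ref{fig:rules} gives the rules shared by all our calculi. As in $\G$, the invariant $S$ is closed and contains no names, but it may now contain predicate quantifiers. The \emph{classical} version of a calculus has the further rule
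$$
\infer[\raa.]{\sS\Gamma C}{\sS{\Gamma,\neg C}\bot}
$$
Derivations are well-founded trees, which may branch infinitely.

\begin{figure}[t]
{\small
$$
\infer[id]{\sS{\Gamma,B}B}{}
\qquad
\infer[cut]{\sS\Gamma C}{\sS\Gamma B & \sS{\Gamma,B}C}
\qquad
\infer[\bot\rL]{\sS{\Gamma,\bot}C}{}
\qquad
\infer[\top\rR]{\sS\Gamma\top}{}
$$
$$
\infer[\land\rL]{\sS{\Gamma,B_1\land B_2}C}{\sS{\Gamma,B_1,B_2}C}
\qquad
\infer[\land\rR]{\sS\Gamma{B_1\land B_2}}{\sS\Gamma{B_1} & \sS\Gamma{B_2}}
\qquad
\infer[\unrhd\rR]{\sS\Gamma{(\lambda\vec a.t)\unrhd t}}{}
$$
$$
\infer[\lor\rL]{\sS{\Gamma,B_1\lor B_2}C}{\sS{\Gamma,B_1}C & \sS{\Gamma,B_2}C}
\qquad
\infer[\lor\rR]{\sS\Gamma{B_1\lor B_2}}{\sS\Gamma{B_i}}
$$
$$
\infer[{\imp}\rL]{\sS{\Gamma,B_1\imp B_2}C}{\sS\Gamma{B_1} & \sS{\Gamma,B_2}C}
\qquad
\infer[{\imp}\rR]{\sS\Gamma{B_1\imp B_2}}{\sS{\Gamma,B_1}{B_2}}
$$
$$
\infer[\forall\rL]{\sS{\Gamma,\forall x.B}C}{\sS{\Gamma,B[t/x]}C}
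\qquad
\infer[\forall\rR]{\sS\Gamma{\forall x.B}}{\sq{\Sigma,h}\Gamma{B[h\,\vec c/x]}}
\qquad
\infer[\nabla\rL]{\sS{\Gamma,\nabla x.B}C}{\sS{\Gamma,B[a/x]}C}
$$
$$
\infer[\exists\rL]{\sS{\Gamma,\exists x.B}C}{\sq{\Sigma,h}{\Gamma,B[h\,\vec c/x]}C}
\qquad
\infer[\exists\rR]{\sS\Gamma{\exists x.B}}{\sS\Gamma{B[t/x]}}
\qquad
\infer[\nabla\rR]{\sS\Gamma{\nabla x.B}}{\sS\Gamma{B[a/x]}}
$$
$$
\infer[\defL]{\sS{\Gamma,p_j\,\vec t}C}{\sS{\Gamma,H_j\,\vec p~\vec t}C}
\qquad
\infer[\defR]{\sS\Gamma{p_j\,\vec t}}{\sS\Gamma{H_j\,\vec p~\vec t}}
$$
$$
\infer[\mu\rL]{\sS{\Gamma,p\,\vec t}C}{\sq{\vec x}{H\,S\,\vec x}{S\,\vec x} & \sS{\Gamma,S\,\vec t}C}
\qquad
\infer[\nu\rR]{\sS\Gamma{p\,\vec t}}{\sq{\vec x}{S\,\vec x}{H\,S\,\vec x} & \sS\Gamma{S\,\vec t}}
$$
}
\caption{The common rules. The term $t$ has its free variables in $\Sigma$ and may contain any names. Further, $h\notin\Sigma$, the list $\vec c$ contains $\supp(B)$, and $a\notin\supp(B)$. The clause $p\triangleq H\,p$ is inductive in $\mu\rL$ and co-inductive in $\nu\rR$.}
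\label{fig:rules}
\end{figure}

\paragraph{The infinitary calculus.}
$\HGi$ consists of the common rules and
$$
\infer[\unrhd\rL.]{\sS{\Gamma,s\unrhd t}C}
{\{\,\sq{\Sigma'}{\Gamma\cas\theta}{C\cas\theta}\mid\theta:\Sigma\to\Sigma'\text{ is a solution of }s\unrhd t\,\}}
$$
At first order and for stratified definitions this is a presentation of $\G$. It contains $\LGN$ once we add constants $\ze:nt$ and $\su:nt\to nt$ and the inductive clause $\nat\,x\triangleq x=\ze\lor\exists y.\,x=\su\,y\land\nat\,y$.

\paragraph{Calculi with equality axioms.}
In these calculi an equation that cannot be solved stays in the antecedent and is used for rewriting.

\begin{definition}
Given $\Sigma$ and $\Gamma$, let $\simeq_\Gamma$ be the least equivalence relation on terms with free variables in $\Sigma$ such that
$$M\,(\lambda\vec c.s)\simeq_\Gamma M\,(\lambda\vec c.t)$$
for every representative $s=t$ of an equation in $\Gamma$, every list $\vec c$ of names, and every term $M$ of suitable type.
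\end{definition}

\begin{definition}
An \emph{equality axiom} is an expression $l=r\imp\bigvee_{i\in I}F_i$ that contains no names and has finitely many free variables $\vec x$, all of syntactic type. The set $I$ is arbitrary. Each $F_i$ is built from $\top$ and nominal abstractions by $\land$ and by $\exists$ at syntactic types. An \emph{equality theory} is a set of equality axioms that contains $(\lambda x\lambda y.x=\lambda x\lambda y.y)\imp\bot$ for $x,y$ of each nominal type, where $\bot$ is the empty disjunction.
\end{definition}

For an equality theory $\E$, the calculus $\HG(\E)$ consists of the common rules and the following ones.
$$
\infer[\convL,\ B\in\Gamma,\ B\simeq_\Gamma B']{\sS\Gamma C}{\sS{\Gamma,B'}C}
\qquad
\infer[\convR,\ C\simeq_\Gamma C']{\sS\Gamma C}{\sS\Gamma{C'}}
$$
$$
\infer[\ax,\ {l[\vec t/\vec x]\simeq_\Gamma r[\vec t/\vec x]}]{\sS\Gamma C}{\{\sS{\Gamma,F_i[\vec t/\vec x]}C\}_{i\in I}}
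\qquad
\infer[\absL]{\sS{\Gamma,s\unrhd t}C}
{\{\sq{\Sigma'}{\Gamma\cas\theta,\ s\theta=\lambda\vec m.(t\theta)}{C\cas\theta}\}_{\vec m}}
$$
There is a rule $\ax$ for each axiom of $\E$. In $\absL$ the degree of $s\unrhd t$ is positive and a list $\vec c$ containing $\supp(s\unrhd t)$ is chosen. Let $\vec n$ be a list of new names, one for each abstracted argument of $s$. Then $\Sigma'$ has a variable $x'$ for each $x\in\Sigma$, the substitution $\theta$ maps $x$ to $x'\,\vec n$, and $\vec m$ ranges over the finitely many lists drawn from $\vec c\,\vec n$ that have the types of $\vec n$. A derivation records the chains of rewriting steps that justify its side conditions.

A \emph{pattern equation} is an equation without names in which free variables are applied only to distinct bound variables. It is decidable whether such an equation has a unifier, and if it has one then a most general unifier can be computed~\cite{miller91}. The theory $\Pat$ has an axiom for each pattern equation $l=r$ with variables $\vec x$. This is $l=r\imp\bot$ if there is no unifier, and otherwise
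$$
l=r\imp\exists\vec y.\ \textstyle\bigwedge_j x_j=x_j\theta,
$$
where $\theta$ is a most general unifier and $\vec y$ are the new variables in its range. Derivations in $\HG(\Pat)$ are finite. When we speak of algorithms we assume that the language is given effectively, and then they can be checked mechanically.

Other equality theories can express equations between constructors, or case analysis on a type, as in
$$x=x\imp((\lambda y.y)\unrhd x)\lor(\exists y\exists y'.\,x=app~y~y')\lor(\exists f.\,x=abs~f).$$

\begin{remark}
The separation of syntactic types from predicate types is needed for consistency. Suppose that $c:o\to tm$ is a constant, and let $e\,X$ be $c\,(\forall x.X\,x)$. Unification shows that $e$ is injective. Then $R=\lambda x.\exists X.\,x=e\,X\land\neg X\,x$ satisfies $R\,(e\,R)\equiv\neg R\,(e\,R)$. Free equality at type $o$ gives the same contradiction without $c$. This is the Russell--Myhill paradox.
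\end{remark}

\section{Properties of derivations}
\label{sec:drv}

We first show why a separate effective calculus is needed. Define the graphs of addition and multiplication by their usual plain clauses. For a sentence $A$ of first-order arithmetic, let $A^{\nat}$ be obtained by using these graphs and relativizing the quantifiers to $\nat$. Let $E\,f$ be the equation
$$\lambda y.f\,(\su\,y)=\lambda y.\su\,(f\,y).$$
Equations of this kind are familiar from undecidability proofs for unification~\cite{goldfarb81}. Its unifiers are the substitutions that map $f$ to $\lambda y.\su^k y$ for some $k$. Indeed, suppose that $f$ is mapped to $\lambda y.\su^k t$, where the head of $t$ is not $\su$. The equation then says that $t[\su\,y/y]$ is $\su\,t$, which is the case exactly when $t$ is $y$.

\begin{proposition}
\label{prop:omega}
$\LGN$, $\G$ and $\HGi$ derive $A^{\nat}$ for every true sentence $A$ of arithmetic.
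\end{proposition}
\begin{proof}
The equality rules give Leibniz's law $\forall x\forall y.\,x=y\imp M\,x\imp M\,y$. By induction with the invariant $\lambda x.\exists f.\,E\,f\land x=f\,\ze$ we derive
$$\forall x.~\nat\,x\imp\exists f.\,E\,f\land x=f\,\ze.$$
The witness for $\ze$ is $\lambda y.y$. If $f$ is a witness for $x$, then $\lambda y.\su\,(f\,y)$ is one for $\su\,x$, by Leibniz's law.

Suppose that $F$ is closed and that $F\,(\su^k\ze)$ is derivable for every $k$. To derive $\forall x.\,\nat\,x\imp F\,x$, it suffices to derive $\sq{x,f}{E\,f,\ x=f\,\ze}{F\,x}$. Apply the left rule for equality to $E\,f$. Each premise has the form $\sq{\Sigma'}{t=\su^k\ze}{F\,t}$, and follows from Leibniz's law. So the $\omega$-rule is admissible.

Closed atomic sentences of arithmetic are decided by unfolding the definitions. By induction on $A$ it follows that $A^{\nat}$ is derivable if $A$ is true and $\neg A^{\nat}$ is derivable if $A$ is false.
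\qed
\end{proof}

Let $\HGp$ consist of the common rules, $\absL$, and the rule $\patL$ below. In this rule $\lambda\vec c.s=\lambda\vec c.t$ must be a pattern equation, where $\vec c$ lists $\supp(s=t)$, and $\theta$ is its most general unifier. If there is no unifier then the rule has no premise.
$$
\infer[\patL]{\sS{\Gamma,s=t}C}{\sq{\Sigma\theta}{\Gamma\theta}{C\theta}}
$$
The combination of $\absL$ with unification is the method of~\cite{gmn11} for solving nominal abstractions. Thus first-order $\HGp$ is $\G$ with case analysis by pattern unification.

\begin{proposition}
The sequent $\sq f{E\,f}{f\,(\su\,\ze)=\su\,(f\,\ze)}$ is derivable in first-order $\HGp$. It has no cut-free derivation there, even if $\patL$ is extended to all equations that have a finite complete set of unifiers.
\end{proposition}
\begin{proof}
The sequent follows by a cut with Leibniz's law, whose derivation solves only a pattern equation. It is not an instance of $id$ or $\unrhd\rR$, so a cut-free derivation must end by solving $E\,f$. But the terms $\lambda y.\su^k y$ are closed and distinct, so no finite set of unifiers is complete.
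\qed
\end{proof}

The rules of $\HG(\Pat)$ avoid this obstacle without proving anything more.

\begin{proposition}
\label{prop:pat}
$\HGp$ and $\HG(\Pat)$ derive the same sequents.
\end{proposition}
\begin{proof}
Weakening by variables and formulas is admissible in both calculi, by induction on derivations. Consider an instance of $\patL$. Since $\lambda\vec c.s\simeq\lambda\vec c.t$ in its conclusion, $\ax$ applies. Either it has no premise, or $\exists\rL$ and $\land\rL$ then add the equations $x_j=x_j\theta$. In their presence $B\simeq B\theta$ for every formula $B$. So the conversion rules reduce the sequent to a weakening of the premise of $\patL$.

Conversely, $\patL$ derives Leibniz's law in both directions, the formulas
$$\forall f\forall g.\,(\nabla\vec x.\,f\,\vec x=g\,\vec x)\imp f=g,$$
and the universal closure of each axiom of $\Pat$. A cut with the displayed formula turns a hypothesis $s=t$ into $\lambda\vec c.s=\lambda\vec c.t$. Cuts with Leibniz's law then simulate each rewriting step, and hence $\convL$ and $\convR$. If the side condition of $\ax$ holds, then $\convR$ and $\unrhd\rR$ derive $l[\vec t/\vec x]=r[\vec t/\vec x]$. A cut with the axiom then simulates $\ax$.
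\qed
\end{proof}

We shall use the following facts about rewriting.

\begin{lemma}
\label{lm:cong}
\begin{enumerate}
\item The relation $\simeq_\Gamma$ is preserved by application, by permutations and by abstraction of names.
\item If $(s=t)\simeq_\Gamma B$, then $B$ is an equation $s'=t'$ with $s\simeq_\Gamma s'$ and $t\simeq_\Gamma t'$.
\item If $t\simeq_\Gamma t'$ and no name of $\theta$ occurs in $t$ or $t'$, then $t\theta\simeq_{\Gamma\cas\theta}t'\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), only abstraction needs comment. The term $\lambda a.M\,(\lambda\vec c.s)$ equals $(\lambda x\lambda a.M\,x)\,(\lambda\vec c.s)$ if $a$ is in $\vec c$, and $(\lambda x\lambda a.M\,(x\,a))\,(\lambda a\lambda\vec c.s)$ otherwise. For (2), write $M$ in a rewriting step as $\lambda x.F$. Since $x$ has a syntactic type, it occurs only in subterms of $F$ of syntactic type. Hence a step preserves the logical structure of a formula and rewrites its syntactic arguments. For (3), permute the other names of a rewriting chain away from those of $\theta$, and apply $\theta$ to each step.
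\qed
\end{proof}

\section{Worlds and covers}
\label{sec:worlds}

In this section and the next two we fix $Q$, a definition, and one of the calculi $\HGi$ and $\HG(\E)$, with or without $\raa$.

\begin{definition}
A \emph{world} $w$ consists of a signature $\Sigma_w$, a finite set $N_w$ of names, and an antecedent $\Gamma_w$ with free variables in $\Sigma_w$. A term is \emph{over} $w$ if its free variables are in $\Sigma_w$ and its names are in $N_w$.

A \emph{map} $f:w\to v$ consists of a type-preserving injection $N_w\to N_v$ and a substitution $\theta_f$ for $\Sigma_w$. The values of $\theta_f$ must be terms over $v$ that contain no name in the image of the injection, and $\Gamma_w\cas{\theta_f}\subseteq\Gamma_v$ must hold.
\end{definition}
The formulas of $\Gamma_w$ are taken up to permutation, so their names are unrelated to $N_w$. For $t$ over $w$, we write $tf$ for the result of applying the injection and the substitution simultaneously. Maps are composed from left to right, so that $t(fg)=(tf)g$. For a formula $C$ with free variables in $\Sigma_w$ and arbitrary names, we write $C\cas f$ for $C\cas{\theta_f}$. If $C$ is over $w$, then $Cf$ is a representative of $C\cas f$. By choosing a representative of $C$ whose names lie outside all the worlds involved, we see that $C\cas f\cas g=C\cas{fg}$. Thus worlds and maps form a category. The empty world $0$ has exactly one map to each world.

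We write $w\vdash C$ if $\sq{\Sigma_w}{\Gamma_w}C$ has a \emph{cut-free} derivation. Let $\simeq_w$ be $\simeq_{\Gamma_w}$ in the case of $\HG(\E)$, and identity in the case of $\HGi$. Let $T_\alpha(w)$ be the set of terms of type $\alpha$ over $w$, modulo $\simeq_w$. By Lemma~\ref{lm:cong}, application and the action of maps are well defined on these sets. By $\convR$, so is the relation $w\vdash C$. A formula $C$ is \emph{assumed} at $w$ if $C\simeq_w B$ for some $B\in\Gamma_w$. This property is preserved by maps and implies $w\vdash C$.

For $\vec a$ outside $N_w$, let $w+\vec a$ be $w$ with the names $\vec a$ added, and let $i:w\to w+\vec a$ be the inclusion. A map $f:w\to v$ extends to $f^+:w+\vec a\to v+\vec b$, which sends $\vec a$ to $\vec b$, for any $\vec b$ outside $N_v$. \emph{Every map with domain $w+\vec a$ has this form}, because its substitution avoids the images of $\vec a$.

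A \emph{sieve} on $w$ is a set $R$ of maps with domain $w$ such that $f\in R$ implies $fg\in R$. For $f:w\to v$, let $R/f$ be the sieve $\{g\mid fg\in R\}$ on $v$.

\begin{definition}
\label{def:cover}
A sieve $R$ \emph{covers} $w$ if the following holds for every $f:w\to v$ and every formula $C$ with free variables in $\Sigma_v$: if $u\vdash C\cas g$ for all $g:v\to u$ in $R/f$, then $v\vdash C$.
\end{definition}

\begin{lemma}
\label{lm:cover}
\begin{enumerate}
\item The sieve of all maps from $w$ covers $w$. If $R$ covers $w$, then so does every larger sieve, and $R/f$ covers $v$ for every $f:w\to v$.
\item If $R$ covers $w$, and $R'$ is a sieve on $w$ such that $R'/f$ is a cover for every $f\in R$, then $R'$ covers $w$.
\item The sieve generated by $i:w\to w+\vec a$ covers $w$.
\item If $R$ covers $w$, then the sieve $R^+$ of all maps $f^+$ with $f\in R$ covers $w+\vec a$.
\end{enumerate}
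\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), let $f:w\to v$ and suppose that $u\vdash C\cas g$ for all $g:v\to u$ in $R'/f$. If $g:v\to u$ is in $R/f$, then $R'/fg$ covers $u$, and hence $u\vdash C\cas g$. Since $R$ covers $w$, we get $v\vdash C$.

For (3) and (4), note that $v\vdash C$ and $v+\vec b\vdash C$ refer to the same sequent. Given $f:w\to v$, the composite of $f$ with the inclusion $v\to v+\vec b$ is $if^+$, which proves (3). For (4), take $f^+:w+\vec a\to v+\vec b$. If $g\in R/f$ then $g^+\in R^+/f^+$, and $g$ and $g^+$ have the same substitution. So the hypothesis of Definition~\ref{def:cover} for $R^+$ and $f^+$ implies that for $R$ and $f$.
\qed
\end{proof}

Parts (1) and (2) say that the covers form a Grothendieck topology. A statement about data at $w$ holds \emph{locally} if there is a cover of $w$ such that, for every $f:w\to v$ in it, the statement holds at $v$ of the data moved along $f$.

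\section{Candidates}
\label{sec:cand}

\begin{definition}
\label{def:cand}
By recursion on the type $\alpha$ we define sets $D_\alpha(w)$ of \emph{candidates}, an action $d\mapsto df$ of maps on them, and an underlying term $|d|\in T_\alpha(w)$ for each candidate. If $\alpha$ is syntactic, then $D_\alpha(w)=T_\alpha(w)$ and $|t|=t$.

If $\alpha=\alpha_1\to\dots\to\alpha_n\to o$, then a candidate $P\in D_\alpha(w)$ is a pair of $|P|\in T_\alpha(w)$ and a set $\Phi_P$ of tuples $(f,\vec d)$, where $f:w\to v$ and $d_j\in D_{\alpha_j}(v)$. The following must hold for all such tuples.
\begin{description}
\item[(M)] If $(f,\vec d)\in\Phi_P$, then $(fg,\vec dg)\in\Phi_P$ for every $g$.
\item[(L)] If $(fg,\vec dg)\in\Phi_P$ for all $g$ in a cover of $v$, then $(f,\vec d)\in\Phi_P$.
\item[(A)] If $(|P|f)\,|\vec d|$ is assumed at $v$, then $(f,\vec d)\in\Phi_P$.
\item[(D)] If $(f,\vec d)\in\Phi_P$, then $v\vdash(|P|f)\,|\vec d|$.
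\end{description}
The action of a map, and the application to $d\in D_{\alpha_1}(w)$, are given by
$$
Pf=(|P|f,\ \{(g,\vec d)\mid(fg,\vec d)\in\Phi_P\}),\qquad
P\,d=(|P|\,|d|,\ \{(f,\vec e)\mid(f,df,\vec e)\in\Phi_P\}).
$$
A world $w$ \emph{forces} $P\in D_o(w)$, written $w\Vdash P$, if $\Phi_P$ contains the identity of $w$.
\end{definition}

Thus $(f,\vec d)\in\Phi_P$ if and only if $v\Vdash(Pf)\,\vec d$. Every term $S\in T_\alpha(w)$ underlies a candidate $\lceil S\rceil$. For a syntactic type this is $S$ itself. For a predicate type we take the tuples $(f,\vec d)$ such that $u\vdash((Sf)\,|\vec d|)g$ for all $g:v\to u$. Here (L) follows from Definition~\ref{def:cover}, and the other conditions are clear. By (M) and (D), $\lceil S\rceil$ is the largest candidate with underlying term $S$.

The next lemma is the semantic counterpart of raising.

\begin{lemma}[Abstraction]
\label{lm:abs}
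For every $d\in D_\alpha(w+\vec a)$ there is $e\in D_{\vec\iota\to\alpha}(w)$ such that $(ei)\,\vec a=d$.
\end{lemma}
\begin{proof}
Put $|e|=\lambda\vec a.|d|$. If $\alpha$ is syntactic we are done, so let it be a predicate type.

Call a list $\vec b$ of names in $N_v$ \emph{fresh for} $f:w\to v$ if none of them is in the image of $N_w$ or occurs in $\theta_f$. In that case $f$ extends to a map $f[\vec b]:w+\vec a\to v$ that sends $\vec a$ to $\vec b$. For every $g:v\to u$, the list $\vec bg$ is then fresh for $fg$, and $(fg)[\vec bg]=f[\vec b]\,g$. Let $\Phi_e$ consist of the tuples $(f,\vec t,\vec d)$ of $\lceil|e|\rceil$ that satisfy the following condition.
\begin{quote}
$(*)$ For every $g:v\to u$ and every $\vec b$ that is fresh for $fg$, if $\vec tg\simeq_u\vec b$ then $((fg)[\vec b],\vec dg)\in\Phi_d$.
\end{quote}
Conditions (M) and (D) are clear. Since $\lceil|e|\rceil$ is a candidate, for (L) and (A) we need only establish $(*)$. Let $g$ and $\vec b$ be as in its hypothesis.

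For (L), suppose that $(fk,\vec tk,\vec dk)\in\Phi_e$ for all $k$ in a cover $R$ of $v$. For $k\in R/g$, apply $(*)$ to $(fgk,\vec tgk,\vec dgk)$, with the identity map and the list $\vec bk$. This gives $((fg)[\vec b]\,k,\vec dgk)\in\Phi_d$. Since $R/g$ covers $u$, condition (L) for $d$ gives the conclusion.

For (A), suppose that $(|e|f)\,\vec t~|\vec d|$ is assumed at $v$. Its image under $g$ is assumed at $u$ and is congruent to $(|d|\,(fg)[\vec b])\,|\vec dg|$. So (A) for $d$ gives the conclusion.

It remains to compare $(ei)\,\vec a$ with $d$. Their underlying terms agree. Let $k:w+\vec a\to v$. We must show that
$$(ik,\vec ak,\vec d)\in\Phi_e\quad\text{if and only if}\quad(k,\vec d)\in\Phi_d.$$
The list $\vec ak$ is fresh for $ik$ and $(ik)[\vec ak]=k$, so $(*)$ gives the implication from left to right. Conversely, let $(k,\vec d)\in\Phi_d$. The tuple on the left belongs to $\lceil|e|\rceil$ by (M) and (D) for $d$. Suppose that $\vec b$ is fresh for $ikg$ and $\vec akg\simeq_u\vec b$. If the two lists are identical, then $(ikg)[\vec b]=kg$ and (M) applies. Otherwise two distinct names are congruent at $u$. Then the calculus is $\HG(\E)$, and $\lambda x\lambda y.x\simeq_u\lambda x\lambda y.y$ by Lemma~\ref{lm:cong}. An instance of $\ax$ without premises applies at every world to which $u$ maps. So the empty sieve covers $u$, and (L) for $d$ gives the conclusion.
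\qed
\end{proof}

\paragraph{Interpretation of terms.}
Suppose that each logical or predicate constant $c$ in a term $M$ has been assigned a candidate $\den c$ at $0$ with underlying term $c$. We also write $\den c$ for its image at any world. A \emph{valuation} $\rho$ at $w$ assigns candidates at $w$ to variables and possibly to names. If it does so for the free variables and the names of $M$, we define a candidate $\den M\rho$ at $w$. Its underlying term is obtained from $M$ by substituting the terms $|\rho(x)|$.

This determines $\den M\rho$ if $M$ has a syntactic type. At predicate types, variables and constants have their given values, $\den{M\,N}\rho=(\den M\rho)\,(\den N\rho)$, and
$$
\Phi_{\den{\lambda x.M}\rho}=\{(f,d,\vec e)\mid v\Vdash(\den M(\rho f,d/x))\,\vec e\,\}.
$$
A simultaneous induction on $M$ shows that $\den M\rho$ is a candidate and that $(\den M\rho)f=\den M(\rho f)$. In the case of an abstraction, this equation reduces each of the four conditions to the same condition for the body. Another induction gives $\den{M[N/x]}\rho=\den M(\rho,\den N\rho/x)$. The laws $\beta$ and $\eta$ follow, since the two sides of each have the same underlying term and the same tuples.

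It remains to interpret the constants. A candidate at $0$ is specified by its underlying term and by saying which worlds force its applications.

\begin{lemma}
\label{lm:logical}
The following clauses define candidates for the logical constants.
$$
\begin{array}{l@{\quad}l}
w\Vdash\top & \text{always}\\
w\Vdash\bot & \text{iff the empty sieve covers } w\\
w\Vdash P_1\land P_2 & \text{iff } w\Vdash P_1\text{ and }w\Vdash P_2\\
w\Vdash P_1\lor P_2 & \text{iff, locally, } P_1\text{ or }P_2\text{ is forced}\\
w\Vdash P_1\imp P_2 & \text{iff } v\Vdash P_1f\text{ implies }v\Vdash P_2f,\text{ for all }f:w\to v\\
w\Vdash\forall_\alpha P & \text{iff } v\Vdash(Pf)\,d\text{ for all }f:w\to v\text{ and }d\in D_\alpha(v)\\
w\Vdash\exists_\alpha P & \text{iff, locally, } P\,d\text{ is forced for some candidate }d\\
w\Vdash\nabla_\iota P & \text{iff } w+a\Vdash(Pi)\,a,\text{ where }a\notin N_w\\
w\Vdash s\unrhd t & \text{iff, locally, } s\simeq\lambda\vec b.t\text{ for some list }\vec b\text{ of names}
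\end{array}
$$
\end{lemma}
\begin{proof}
Except for $\nabla$, conditions (M) and (L) follow from parts (1) and (2) of Lemma~\ref{lm:cover} and the same conditions for the arguments. For $\nabla$, moving along $f^+$ proves (M), and also shows that the choice of $a$ is immaterial. Condition (L) follows from part (4).

\emph{Condition (D).} By Definition~\ref{def:cover}, a formula that locally has a cut-free derivation has one. Together with the right rules and (D) for the arguments, this settles $\top,\bot,\land,\lor,\exists$ and $\nabla$. For $\unrhd$ we use $\unrhd\rR$ and, in $\HG(\E)$, $\convR$.

If $w\Vdash P_1\imp P_2$, let $v$ be $w$ with $|P_1|$ added to the antecedent. Then $v$ forces $P_1$ by (A), and hence forces $P_2$. So $v\vdash|P_2|$, and ${\imp}\rR$ applies. If $w\Vdash\forall P$, let $\vec c$ list $N_w$ and let $v$ be $w$ with a new variable $h$. Then $v\Vdash P\,\lceil h\,\vec c\rceil$. So $v\vdash|P|\,(h\,\vec c)$, and $\forall\rR$ applies.

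\emph{Condition (A).} Let $C$ be the formula in question, written with representatives over $w$, and suppose that it is assumed at $w$. Take any $f:w\to v$ and any succedent. After $\convL$ if necessary, the antecedent contains $Cf$. We can then apply the left rule for $Cf$, keeping the whole antecedent. The premises that carry the succedent are sequents of worlds to which $v$ maps. By Definition~\ref{def:cover}, a property that is preserved by maps and holds at all these worlds holds locally at $w$. We use this in each case.
\begin{itemize}
\item The case of $\top$ is trivial. For $\bot$ there are no premises. For $\land$ and $\lor$ we find that, locally, both or one of $|P_1|$ and $|P_2|$ is assumed. Now use (A) for $P_1$ and $P_2$, and (L).
\item For $P_1\imp P_2$, suppose that $v\Vdash P_1f$. The left premise of ${\imp}\rL$ has a cut-free derivation at every world to which $v$ maps, by (M) and (D). So $|P_2|f$ is locally assumed at $v$, and $v\Vdash P_2f$.
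\item For $\forall P$, given $f$ and $d$, the rule $\forall\rL$ with the term $|d|$ shows that $(|P|f)\,|d|$ is locally assumed. For $\exists P$, apply $\exists\rL$ at $v$ with a list $\vec c$ of $N_v$. The world of the premise forces $P\,\lceil h\,\vec c\rceil$.
\item For $\nabla P$, consider any $f^+:w+a\to v+b$. The name $b$ does not occur in $|P|f$, so $\nabla\rL$ adds $(|P|f)\,b$. Hence $|P|\,a$ is locally assumed at $w+a$.
\item For $s\unrhd t$ in $\HGi$, apply $\unrhd\rL$ at $v$. Given a solution $\theta:\Sigma_v\to\Sigma'$, rename its names away from $N_v$, which does not change the premise. Then $\theta$ and the inclusion of $N_v$ form a map from $v$ to $(\Sigma',N_v\cup\supp(\theta),\Gamma_v\cas\theta)$, and the image of $s\unrhd t$ holds there.
\item For $s\unrhd t$ in $\HG(\E)$, degree $0$ follows from Lemma~\ref{lm:cong}(2). For a positive degree, apply $\absL$ at $v$ with a list $\vec c$ of $N_v$. The premise for $\vec m$ is the sequent of a world with names $\vec c\,\vec n$. The substitution $\theta$ and the inclusion of $N_v$ map $v$ to this world, and there the images of $s$ and $t$ satisfy $s\simeq\lambda\vec m.t$.
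\qed
\end{itemize}
\end{proof}

An undefined predicate constant $p$ is interpreted by $\lceil p\rceil$. We interpret the others block by block. For candidates at $0$ of the same type, write $P\le P'$ if $\Phi_P\subseteq\Phi_{P'}$. The underlying terms need not agree.

\begin{lemma}
\label{lm:fix}
The constants of a block have candidates such that $\den{p_j}$ and $\den{H_j}\,\den{p_1}\dots\den{p_m}$ have the same tuples, and such that, for all candidates $P$ at $0$:
\begin{enumerate}
\item if $p\triangleq H\,p$ is inductive and $\den H\,P\le P$, then $\den p\le P$;
\item if $p\triangleq H\,p$ is co-inductive and $P\le\den H\,P$, then $P\le\den p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\den{H_j}$ is monotone for $\le$. This follows from positivity by induction on the body, because the clauses for the connectives and quantifiers refer only to where their arguments are forced, and not to the underlying terms.

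Suppose that the block is plain. The lists $\vec P$ of candidates with $|P_j|=p_j$ form a complete lattice, since there is a largest one and the four conditions are preserved by non-empty intersections. The pair of $p_j$ and $\Phi_{\den{H_j}\vec P}$ is again a candidate: (D) follows by $\defR$, and (A) follows from (L), since $\defL$ shows that $H_j\,\vec p~\vec t$ is locally assumed wherever $p_j\,\vec t$ is assumed. We obtain a monotone operator on the lattice, and take a fixed point.

Suppose that $p\triangleq H\,p$ is inductive. Let $U$ be the set of all candidates $P$ at $0$ with $\den H\,P\le P$, whatever their underlying term. By (D), (M) and $\defR$ we have $\lceil p\rceil\in U$. Let $\Phi_{\den p}$ be the intersection of the $\Phi_P$ for $P\in U$. It satisfies (M), (L) and (D). For (A), take $P\in U$ and put $S=|P|$, which is closed and has no names. The world $(\vec x,\emptyset,\{H\,S\,\vec x\})$ forces $\den H\,P\,\vec x$ by (A), and hence forces $P\,\vec x$. By (D), $\sq{\vec x}{H\,S\,\vec x}{S\,\vec x}$ has a cut-free derivation. So $\mu\rL$ shows that $S\,\vec t$ is locally assumed wherever $p\,\vec t$ is assumed, and $P\,\vec t$ is forced there. Thus $\den p$ is a candidate, and it satisfies (1). Monotonicity gives $\den H\,\den p\le P$ for all $P\in U$, so $\den H\,\den p\le\den p$. Then $\den H\,\den p\in U$, which gives the converse.

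Suppose that $p\triangleq H\,p$ is co-inductive. Let $U$ be the set of all candidates $P$ at $0$ with $P\le\den H\,P$. Let $w\Vdash\den p\,\vec t$ hold if, locally, $P\,\vec t$ is forced for some $P\in U$. Conditions (M) and (L) hold. For $P\in U$ and $S=|P|$, the world $(\vec x,\emptyset,\{S\,\vec x\})$ yields a cut-free derivation of $\sq{\vec x}{S\,\vec x}{H\,S\,\vec x}$ as before. So (D) follows by $\nu\rR$. For (A), let $P_0$ be the candidate with underlying term $p$ for which $P_0\,\vec t$ is forced exactly where $p\,\vec t$ is locally assumed. By $\defL$, (A) and (L) we have $P_0\in U$. Thus $\den p$ is a candidate, and it satisfies (2). Monotonicity gives $P\le\den H\,\den p$ for all $P\in U$, so $\den p\le\den H\,\den p$ by (L). Then $\den H\,\den p\in U$, which gives the converse.
\qed
\end{proof}

\section{Cut elimination}
\label{sec:cut}

The names in a formula of a sequent are understood to be fresh for the eigenvariables. Let $\rho$ be a valuation of $\Sigma$ at $w$, and let $\vec c$ be a list of names. Choose $\vec a$ outside $N_w$, and let $\rho^+$ be the valuation at $w+\vec a$ that extends $\rho i$ by sending $\vec c$ to $\vec a$. Note that $\rho^+f^+=(\rho f)^+$. Since the names $\vec a$ do not occur in the values of $\rho$, we have
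\begin{equation}
\label{eq:lam}
\den{\lambda\vec m.t}\rho^+=\lambda\vec b.(\den t\rho^+)
\end{equation}
whenever $t$ has a syntactic type, $\vec m$ is drawn from $\vec c$, and $\vec b=\rho^+(\vec m)$.

\begin{definition}
If $\vec c$ contains $\supp(B)$, we write $w,\rho\models B$ for $w+\vec a\Vdash\den B\rho^+$. A sequent $\sS\Gamma C$ is \emph{valid} if $w,\rho\models\Gamma$ implies $w,\rho\models C$, for all $w$ and all valuations $\rho$ of $\Sigma$ at $w$.
\end{definition}

\begin{lemma}
\label{lm:sat}
\begin{enumerate}
\item The relation $w,\rho\models B$ does not depend on $\vec a$, on $\vec c$, or on the representative of $B$. It implies $v,\rho f\models B$ for every $f:w\to v$, and is equivalent to $w+\vec n,\rho i\models B$.
\item If $R$ covers $w+\vec n$ and $v,\rho f\models B$ for every $f^+\in R$, then $w,\rho\models B$.
\item Let $\theta:\Sigma\to\Sigma'$ have its names among $\vec n$, and let $\rho_0$ be a valuation of $\Sigma'$ at $w_0$. Let $w=w_0+\vec n'$, and let $\rho(x)=\den{x\theta}(\rho_0i,\vec n'/\vec n)$ for $x\in\Sigma$. Then $w,\rho\models B$ if and only if $w_0,\rho_0\models B\cas\theta$.
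\end{enumerate}
\end{lemma}
\begin{proof}
(1) Moving along $f^+$ shows that the relation is preserved by $f$. When $f$ is the identity, it shows that $\vec a$ is immaterial, and hence so is the representative. Adding unused names changes nothing, by (M), (L) and Lemma~\ref{lm:cover}(3).

(2) By (1), $v+\vec b,\rho if^+\models B$ for every $f^+:w+\vec n\to v+\vec b$ in $R$. Lemma~\ref{lm:cover}(4) and (L) give $w+\vec n,\rho i\models B$, and (1) applies again.

(3) Choose a representative of $B$ whose names $\vec c$ are outside $\vec n$. Both sides say that $w+\vec a$ forces the value of $B\theta$ under $\rho_0$, with $\vec n$ sent to $\vec n'$ and $\vec c$ to $\vec a$.
\qed
\end{proof}

\begin{lemma}[Soundness]
\label{lm:sound}
Every derivable sequent is valid.
\end{lemma}
\begin{proof}
We use induction on the derivation, which may contain cuts. Consider its last rule, and suppose that $w,\rho$ satisfies the antecedent of the conclusion. Unless the rule specifies a list $\vec c$, we let $\vec c$ contain the names of all the formulas and terms under consideration. If a statement holds locally at $w+\vec a$, we may assume that it holds at $w+\vec a$ itself. Indeed, by parts (1) and (2) of Lemma~\ref{lm:sat} we may replace $w,\rho$ by $v,\rho f$ for $f^+$ in the cover. We call this step \emph{localizing}.

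\smallskip\noindent
\emph{The rules $id$ and $cut$, the propositional rules, $\forall\rL$ and $\exists\rR$.} These follow directly from the clauses of Lemma~\ref{lm:logical} at $w+\vec a$. We localize for $\bot\rL$ and $\lor\rL$, and use the candidate $\den t\rho^+$ for $\forall\rL$ and $\exists\rR$. For ${\imp}\rR$ we use that every map from $w+\vec a$ is some $f^+$, and apply the validity of the premise to $v,\rho f$.

\smallskip\noindent
\emph{The rules $\forall\rR$ and $\exists\rL$.} For $\forall\rR$, take $f^+:w+\vec a\to v+\vec b$ and a candidate $d$ at $v+\vec b$. Lemma~\ref{lm:abs} gives $e$ at $v$ with $(ei)\,\vec b=d$. The valuation $(\rho f,e/h)$ satisfies $\Gamma$, and hence satisfies $B[h\,\vec c/x]$. This says that $v+\vec b\Vdash\den B(\rho^+f^+,d/x)$, as required. For $\exists\rL$, localize to obtain a witness $d$ at $w+\vec a$, take $e$ from Lemma~\ref{lm:abs}, and apply the validity of the premise to $(\rho,e/h)$.

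\smallskip\noindent
\emph{The rules $\nabla\rL$, $\nabla\rR$ and $\unrhd\rR$.} If $a\notin\supp(B)$, then $w,\rho\models\nabla x.B$ and $w,\rho\models B[a/x]$ unfold to the same statement. The rule $\unrhd\rR$ is sound by~(\ref{eq:lam}).

\smallskip\noindent
\emph{The rules for definitions.} These follow from Lemma~\ref{lm:fix}. The invariant $S$ denotes a candidate at $0$, and the validity of the first premise says that $\den H\,\den S\le\den S$ in the case of $\mu\rL$, and that $\den S\le\den H\,\den S$ in the case of $\nu\rR$.

\smallskip\noindent
\emph{The rule $\unrhd\rL$.} Here $\simeq_w$ is identity. After localizing, $\den s\rho^+\unrhd\den t\rho^+$ holds. Let $\vec n$ list $N_w$, and write $w=w_0+\vec n$. Define $\theta$ by $x\theta=\rho(x)$ for variables of syntactic type and $X\theta=X'\,\vec n$ for predicate variables, where $X'$ is new. Its target signature $\Sigma'$ consists of the $X'$ and the variables of syntactic type in $\Sigma_w$. No predicate variable occurs in $s\unrhd t$, and the names $\vec a$ do not occur in $\theta$, so $\theta$ is a solution.

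Let $\rho_0$ send each variable of syntactic type to itself, and $X'$ to an abstraction of $\rho(X)$ over $\vec n$, given by Lemma~\ref{lm:abs}. Then Lemma~\ref{lm:sat}(3) applies. We get $w_0,\rho_0\models\Gamma\cas\theta$, then $w_0,\rho_0\models C\cas\theta$ by the premise for $\theta$, and finally $w,\rho\models C$.

\smallskip\noindent
\emph{The rule $\absL$.} After localizing, $\den s\rho^+\simeq\lambda\vec b.(\den t\rho^+)$ for some $\vec b$. Let $\vec n'$ be obtained from $\vec b$ by replacing its members in $\vec a$ with new names. By Lemma~\ref{lm:sat}(1) we may add the names $\vec n'$ to $w$ where they are missing, and write $w=w_0+\vec n'$. Let $\rho_0(x')$ be an abstraction of $\rho(x)$ over $\vec n'$. Let $\vec m$ be the list that is sent to $\vec b$ when $\vec c\,\vec n$ is sent to $\vec a\,\vec n'$. Then $w_0,\rho_0$ satisfies $s\theta=\lambda\vec m.(t\theta)$ by~(\ref{eq:lam}). We conclude as in the previous case, using the premise for $\vec m$.

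\smallskip\noindent
\emph{The rules $\convL$, $\convR$ and $\ax$.} The rewriting chain uses finitely many equations $s=t$ of $\Gamma$. After localizing, $\den s\rho^+=\den t\rho^+$ for each of them. By~(\ref{eq:lam}) and Lemma~\ref{lm:cong}(1), this remains true when names are abstracted on both sides. Hence all terms of the chain denote the same candidate, which settles the conversion rules.

For $\ax$, put $\vec t'=\den{\vec t\,}\rho^+$. We have just seen that $l[\vec t'/\vec x]\simeq r[\vec t'/\vec x]$ at $w+\vec a$. So the same axiom can be applied at every world to which $w+\vec a$ maps. Hence, locally, some $F_i[\vec t'/\vec x]$ is assumed. After localizing, (A) gives $w,\rho\models F_i[\vec t/\vec x]$, and we use the premise for $i$.

\smallskip\noindent
\emph{The rule $\raa$.} Let $P=\den C\rho^+$. By (L), it suffices to show that the sieve $\Phi_P$ covers $w+\vec a$. Let $f:w+\vec a\to v$, and suppose that $u\vdash B\cas g$ for all $g:v\to u$ in $\Phi_P/f$. Let $v'$ be $v$ with $\neg B$ added to the antecedent. Consider a map from $v'$ to a world $u$ that forces the image of $P$. At $u$, and at every world to which $u$ maps, the image of $B$ has a cut-free derivation and its negation is in the antecedent. By ${\imp}\rL$ and $\bot\rL$, the empty sieve covers $u$. Thus $v'$ forces the image of $\neg P$. It also forces the images of the formulas of $\Gamma$, so it forces $\bot$ by the validity of the premise. Hence $v'\vdash\bot$, and $\raa$ gives $v\vdash B$.
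\qed
\end{proof}

\begin{theorem}
\label{thm:cut}
For every set $Q$, every definition and every equality theory $\E$, the cut rule is admissible in $\HGi$ and in $\HG(\E)$, and in their classical versions: every derivable sequent has a cut-free derivation in the same calculus.
\end{theorem}
\begin{proof}
Let $\sS\Gamma C$ be derivable. Take $w=(\Sigma,\emptyset,\Gamma)$ and $\rho(x)=\lceil x\rceil$. Since $N_w$ is empty we may choose $\vec a=\vec c$, and then the underlying term of $\den B\rho^+$ is $B$. So $w,\rho\models\Gamma$ by (A). Lemma~\ref{lm:sound} gives $w,\rho\models C$, and (D) gives a cut-free derivation of $\sS\Gamma C$.
\qed
\end{proof}

\begin{corollary}
From a derivation in $\HGp$ one can compute a finite cut-free derivation of the same sequent in $\HG(\Pat)$, for the same $Q$.
\end{corollary}
\begin{proof}
Such a derivation exists by Proposition~\ref{prop:pat} and Theorem~\ref{thm:cut}, and can be found by enumeration.
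\qed
\end{proof}

\begin{corollary}
$\HGi$ and $\HG(\Pat)$ are consistent, with or without $\raa$. Without $\raa$, the calculus $\HGi$ has the disjunction property, and the existence property at every type in $Q$.
\end{corollary}
\begin{proof}
In $\HGi$, a rule other than cut that concludes $\Gamma\vdash\bot$ with $\Gamma\subseteq\{\neg\bot\}$ has a premise of the same form. So $\bot$ has no cut-free derivation. Without $\raa$, a cut-free derivation with an empty antecedent ends with a right rule, which gives the two properties.

The rules of $\HG(\Pat)$ are also sound in the model built from $\HGi$. The arguments for $\absL$ and the conversion rules are unchanged. For $\ax$, the values $\vec t'$ now unify $l$ and $r$, so they are an instance of the most general unifier and the conclusion of the axiom is forced. Hence every sequent derivable in $\HG(\Pat)$ is derivable in $\HGi$.
\qed
\end{proof}

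Call a predicate constant \emph{elementary} if it is undefined, or belongs to a plain block whose terms $H_j$ have no predicate quantifiers and contain only elementary predicate constants. Encodings that use only such constants keep their meaning in the higher-order logic.

\begin{corollary}
Suppose that a first-order sequent contains only elementary predicate constants. If it is derivable in full $\HGi$ or $\HG(\E)$, then it is derivable in the first-order version of that calculus, without $\mu\rL$ and $\nu\rR$.
\end{corollary}
\begin{proof}
Take a cut-free derivation, and discard the premises of $\unrhd\rL$ whose signatures contain predicate variables. The hypothesis on the sequent passes from the conclusion of each rule to its remaining premises.
\qed
\end{proof}

\section{Correspondence with arithmetic}
\label{sec:arith}

In this section the calculi do not have $\raa$, the language is given effectively, and every definition includes the clauses for $\nat$, addition and multiplication.

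Predicate quantifiers make the recursive definitions of logical relations available without any change to the positivity condition. This is the usual recursion theorem, which we include since it applies to bodies containing $\nabla$, nominal abstraction and co-inductive predicates. Let $\prec$ be a definable relation on tuples, and let $\mathit{Acc}$ be its accessible part.

\begin{proposition}
Let $H$ be closed and without names, but not necessarily positive. Suppose that full $\HG(\Pat)$ derives
$$
\forall X\,\forall Y\,\forall\vec x.\ (\forall\vec y.\,\vec y\prec\vec x\imp(X\,\vec y\equiv Y\,\vec y))\imp(H\,X\,\vec x\equiv H\,Y\,\vec x).
$$
Then it derives $\forall\vec x.\,\mathit{Acc}\,\vec x\imp(S\,\vec x\equiv H\,S\,\vec x)$ for some closed term $S$.
\end{proposition}
\begin{proof}
We reason in the logic. Call $(U,X)$ good if $U\subseteq\mathit{Acc}$ is closed under predecessors and $X$ agrees with $H\,X$ on $U$. By induction on $\mathit{Acc}$, two good pairs agree on their common domain. Let $V$ be the union of the domains of good pairs, and let $S\,\vec x$ say that $U\,\vec x\land X\,\vec x$ for some good pair. Then $(V,S)$ is good. Let $V'$ consist of the tuples whose predecessors all lie in $V$. Since $H\,S$ agrees with $S$ on $V$, the pair $(V',H\,S)$ is good. So $V'\subseteq V$, and hence $\mathit{Acc}\subseteq V$.
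\qed
\end{proof}

We now measure the strength of the effective calculus. Let $\HA$ be Heyting arithmetic, and let $\HAH$ be its extension with predicate variables of all finite types, full comprehension and induction. Let $\ID$ be classical arithmetic with finitely iterated least fixed points of positive operators. We use the following known results.
\begin{enumerate}
\item[(a)] Adding extensionality to $\HAH$ yields no new first-order theorems. This is shown by relativizing to hereditarily extensional predicates~\cite{gandy56}, an argument that does not use excluded middle.
\item[(b)] Every $\Pi^0_2$ theorem of $\ID$ is provable in $\HA$ with finitely iterated, strictly positive inductive definitions~\cite{bfps81,at09}.
\item[(c)] $\HA$ with finitely iterated fixed points of strictly positive operators, and with induction on numbers for all formulas, is conservative over $\HA$~\cite{arai11}. Here the fixed points are not required to be least.
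\end{enumerate}

\begin{theorem}
\label{thm:strength}
Let $A$ be a sentence of first-order arithmetic.
\begin{enumerate}
\item For every definition, full $\HG(\Pat)$ derives $A^{\nat}$ if and only if $\HAH$ proves $A$.
\item If $A$ is $\Pi^0_2$, then first-order $\HG(\Pat)$ derives $A^{\nat}$ for some definition if and only if $\ID$ proves $A$. The definition can be taken to be stratified.
\item Suppose that the definition is stratified and all blocks other than that of $\nat$ are plain, as in $\LGN$. Then first-order $\HG(\Pat)$ derives $A^{\nat}$ if and only if $\HA$ proves $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{From arithmetic to the calculus.} On formulas without names, the common rules include those of intuitionistic logic of order $Q$. The conversion rules give the laws of equality, and $\Pat$ gives the axioms for $\ze$ and $\su$. Induction for a predicate $S$ with parameters $\vec y$ follows from $\mu\rL$ with the closed invariant
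$$
\lambda\vec x.\forall\vec y.\,(\forall\vec x'.\,H\,S\,\vec x'\imp S\,\vec x')\imp S\,\vec x,
$$
since positivity makes $H$ provably monotone. By induction on $\nat$, addition and multiplication are total and single-valued on $\nat$. So relativization to $\nat$ interprets $\HA$. In the full logic, $\exists\rR$ gives comprehension, so it interprets $\HAH$ without extensionality. At first order, iterated strictly positive inductive definitions become stratified inductive blocks, and (b) applies.

\emph{From the calculus to arithmetic.} We use a model of finitely supported sets, in the manner of Gabbay and Pitts~\cite{gp02}. A given derivation mentions finitely many types, and for these we define the model in $\HAH$ with extensionality, which suffices by (a).

For a syntactic type $\tau$, let $M_\tau$ be the set of codes of closed normal terms of type $\tau$, which may contain names. For a predicate type $\vec\alpha\to o$, take the subsets of $M_{\alpha_1}\times\dots\times M_{\alpha_n}$ that have a finite \emph{support}, that is, a finite set of names such that every permutation fixing it pointwise leaves the subset invariant. The connectives have their usual meaning, and $\forall_\alpha$ and $\exists_\alpha$ range over $M_\alpha$. A nominal abstraction is true if it holds. The formula $\nabla P$ is true if $P\,a$ is true for all names $a$ outside some finite set. Undefined predicates are empty. A block is interpreted by the least fixed point among the \emph{equivariant} sets, those with empty support, or by the greatest one if it is co-inductive.

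By induction on terms, the interpretation commutes with permutations. Hence all values are finitely supported, and $\nabla P$ is equivalent to $P\,a$ for any $a$ outside a support of $P$. A formula of a sequent is evaluated after renaming its names away from a support of the valuation, and the choice of renaming does not matter.

The model has an abstraction property like that of Lemma~\ref{lm:abs}. Suppose that $N$ supports $d$, and let $\vec a$ be a list of names. If $d$ is a term, put $e=\lambda\vec a.d$. If it is a predicate, put
$$
e=\{(\pi.\vec a,\pi.\vec d)\mid\vec d\in d\text{ and }\pi\text{ fixes }N\setminus\{\vec a\}\text{ pointwise}\}.
$$
Then $N\setminus\{\vec a\}$ supports $e$. Also $e\,\vec a=d$, since a permutation of this kind that fixes $\vec a$ fixes $N$.

The rules $\forall\rR$, $\exists\rL$ and $\absL$ are therefore sound, by the arguments of Lemma~\ref{lm:sound} without localizing. The rules $\mu\rL$ and $\nu\rR$ are sound because invariants denote equivariant sets. The conversion rules are sound because the two sides of a true equation have the same value. Each axiom of $\Pat$ is true by the correctness of pattern unification. The proof of that fact, like normalization for the simply typed $\lambda$-calculus, is available in $\HA$. The remaining rules are immediate. Finally, $\nat$ denotes the set of numerals, so the truth of $A^{\nat}$ is provably equivalent to $A$. This proves (1).

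At first order only the sets $M_\tau$ are needed, and each block gives a positive arithmetical operator in the earlier predicates. In $\ID$ we take its least fixed point, coding a block by one predicate. For a co-inductive block we take the complement of the least fixed point of the dual operator. These sets are equivariant, because the operators commute with permutations. The same soundness argument now proves (2).

For (3), interpret $\nat$ by the numerals. Every other block gives a strictly positive operator $\Psi$, and we need an equivariant fixed point of it. Let $\mathit{can}(\vec t)$ be the canonical permuted copy of the tuple $\vec t$, obtained by numbering its names in order of first occurrence. In the theory of (c), take $q$ with $q=\Psi(q\circ\mathit{can})$, and put $p=q\circ\mathit{can}$. Then $p$ is equivariant, and hence so is $\Psi(p)$. Therefore $p=\Psi(p)\circ\mathit{can}=\Psi(p)$. The soundness argument goes through in that theory, and (c) gives the result.
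\qed
\end{proof}

Girard~\cite{girard72} showed that the normalization theorem for System~F, which is a $\Pi^0_2$ sentence, is provable in $\HAH$ but not in classical second-order arithmetic. The latter theory contains $\ID$. Together with Proposition~\ref{prop:pat} this gives the following separation.

\begin{corollary}
The arithmetical statement that every term of System~F has a normal form has a finite cut-free derivation in full $\HG(\Pat)$. It is not derivable in $\G$ with pattern unification, that is, in first-order $\HGp$, for any definition.
\end{corollary}

\end{document}
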